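\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\QQ{\mathbb Q}
\def\sE{\mathscr E}\def\sL{\mathscr L}\def\sV{\mathscr V}\def\sK{\mathscr K}
\def\cN{\mathcal N}\def\cY{\mathcal Y}\def\cG{\mathcal G}\def\cP{\mathcal P}
\def\cH{\mathcal H}\def\cU{\mathcal U}\def\cC{\mathcal C}
\def\ft{\mathfrak t}\def\fa{\mathfrak a}\def\fd{\mathfrak d}\def\F{\mathsf F}
\def\Obs{\mathrm{Obs}}\def\Cur{\mathrm{Cur}}\def\Jac{\mathrm{Jac}}\def\Gr{\mathrm{Gr}}
\def\Ch{\mathrm{Ch}}\def\Dist{\mathrm{Dist}}\def\Sym{\mathrm{Sym}}\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}\def\Tors{\mathrm{Tors}\,}
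\DeclareMathOperator*{\colim}{colim}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Factorization algebras and non-perturbative abelian CS/WZW-type correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-perturbative quantum observables for abelian Chern--Simons theory on a $(4k+3)$-manifold with a chiral boundary condition, for every $k$ and every integral lattice. They form a factorization algebra for covers that contain all $(2k+1)$-dimensional sets, as the Wilson operators require. On the boundary, Wilson surfaces are adjoined to the perturbative current algebra of Gwilliam, Rabinovich and Williams. They are parametrized by an analogue of the Beilinson--Drinfeld Grassmannian lying over the intermediate Jacobian. On a closed K\"ahler or Riemannian boundary, the global observables are finite-dimensional, lie in one degree, and are dual to the cohomology of theta bundles. When nonzero, they form the irreducible module of the bulk algebra. On a compact manifold with such a boundary, the global observables form a line, and the map from boundary to bulk is the Chern--Simons state. In particular, the theta function of the five-brane is recovered from an algebra defined on open sets.
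\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Passing from an abelian Lie algebra to a torus turns power series into theta functions. On a closed Riemann surface, the conformal blocks of the $U(1)$ current algebra are formal functions near one point of the Jacobian. Once vertex operators are adjoined, only the expansions of global theta functions survive, and these form the state space of abelian Chern--Simons theory. Witten \cite{Wit} argued that the same pattern governs the self-dual field in dimension $4k+2$, with an intermediate Jacobian in place of the Jacobian.

Gwilliam, Rabinovich and Williams \cite{GRW} established the perturbative side of this picture. Their factorization algebra restricts to Chern--Simons observables in the interior of a manifold and to a current algebra on its boundary. They left open the construction of a non-perturbative version and its relation to the quadratic refinements of Hopkins and Singer \cite{HS}. They also predicted that the intermediate Jacobian leads to an analogue of the Beilinson--Drinfeld Grassmannian. We construct these objects and compute the resulting global observables.

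\subsection{A model case of the general result}

Let $M$ be a compact oriented $(4k+3)$-manifold, and give its boundary $X$ a Riemannian metric. Consider $U(1)$ Chern--Simons theory at a level $m\geq1$, with the self-dual boundary condition. If $m$ is odd, fix a Wu structure on $M$; for $k=0$ this is a spin structure.

\begin{thm}
There is a prefactorization algebra $\Obs$ on $M$ with the following properties.
\begin{itemize}
\item It satisfies descent for covers in which every finite union of smooth $(2k+1)$-simplices lies in some member.
\item On the interior it is given by twisted chains on $\Map_c(U,K(\ZZ/m,2k+2))$. On a collar it is a factorization algebra $\Cur$ on $X$ that receives a map from the current algebra of \cite{GRW}.
\item The cohomology of $\Cur(X)$ is dual to that of theta bundles on $H^{2k+1}(X;\RR)/H^{2k+1}(X;\ZZ)$. It is either zero or concentrated in one degree, of dimension $|H^{2k+1}(X;\ZZ/m)|^{1/2}$. It is nonzero if $H^{2k+2}(X;\ZZ)$ has no torsion of order dividing $m$.
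\item The cohomology of $\Obs(M)$ is one-dimensional. If $H^{2k+2}(M;\ZZ/m)=0$, the map $\Cur(X)\to\Obs(M)$ is onto in cohomology, so $M$ selects a line of conformal blocks.
\end{itemize}
\end{thm}

By contrast, the perturbative observables on $X$ have infinite-dimensional cohomology whenever $H^{2k+1}(X;\RR)\neq0$, and the Chern--Simons states of \cite{GRW} need a transversality hypothesis. The general results, Theorems \ref{local}, \ref{blocks} and \ref{states}, allow any lattice and also cover the holomorphic boundary condition on K\"ahler manifolds.

The finiteness comes from a cancellation. The cohomology of $X$ away from the middle degree contributes extra zero modes to the perturbative observables. It also contributes the higher homotopy groups of the space of charges. The two contributions assemble into a Koszul complex with one-dimensional cohomology.

\subsection{Consequences and earlier work}

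For $k=1$ and $m=1$ we obtain observables for the chiral two-form on any Riemannian six-manifold with a Wu structure. They include Wilson surfaces, whose expectation values are values of the theta function.

For $k=0$, the chiral homology of a lattice chiral algebra was computed in terms of theta functions by Beilinson and Drinfeld \cite[\S4.9]{BD}; see also \cite{Gai}. Their theorem is our model. For $k>0$, the theta functions in \cite{Wit,HS,BM} are obtained by global constructions on a closed manifold, and we know of no earlier derivation from observables on open sets. Monnier \cite{Mon} constructed the bulk theory as a functorial field theory. The dimension formula and the torsion anomalies below appear in his work, and the related Heisenberg groups are studied in \cite{FMS}. Classical higher-form gauge theories with quantized charge are treated by derived geometry in \cite{EGSW}. A different smooth analogue of the Beilinson--Drinfeld Grassmannian is given in \cite{BK}.

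Three ideas are borrowed. Our covers are a smooth variant of the supportive covers of Ayala and Gwilliam. Gwilliam \cite{Gw} proposed them for non-perturbative observables and announced their descent theorem for mapping spaces; we prove the version we need. The theta bundle is built by the bordism method of \cite{HS}. Gluing perturbative expansions with a flat connection is the method of formal geometry, as in \cite{BCM}.

We treat only abelian theories. We put no topology on the observables, so we do not extract a vertex algebra when $k=0$. The comparison with the perturbative algebra is made on the boundary only.

\subsection{Outline of the paper}

Section \ref{systems} defines the moduli spaces and Section \ref{algebras} the observables. Section \ref{main} states and proves the main theorems, and Section \ref{apps} specializes them. Two topological inputs are proved in the appendices.

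\section{Non-perturbative bulk-boundary systems}\label{systems}

\subsection{Overview}

A Wilson operator in the bulk is a $(2k+1)$-cycle labelled by the discriminant group of the lattice. It may end on a $2k$-cycle in the boundary, a Wilson surface. The boundary also carries exponentiated currents on $(2k+1)$-chains, whose labels vary continuously. These configurations form a stack $\Gr$, which maps to a Jacobian stack $\Jac$. Each configuration is a background for the perturbative theory, and the observables will be the de Rham homology of $\Gr$ with coefficients in the perturbative observables.

\subsection{Detailed definitions}

Put $p=2k+1$ and $n=2k+2$. Let $M$ be an oriented smooth $(4k+3)$-manifold with boundary $X$, and write $\partial U=U\cap X$ for an open set $U$. Let $\Lambda$ be a lattice with a nondegenerate symmetric integral form $\kappa$. Set
\[
\ft=\Lambda\otimes\CC,\qquad \Lambda\subset\Lambda^\vee\subset\ft,\qquad D=\Lambda^\vee/\Lambda .
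\]
If $\Lambda$ is odd, fix a \textbf{Wu structure} on $M$, meaning a nullhomotopy of its Wu class $v_n$. One exists because $2n>\dim M$.

Limits and colimits are homotopy limits and colimits. Observables are cochain complexes of super vector spaces. For a complex $A$ of abelian groups, $\Omega^\infty A$ is the space with $\pi_j=H^{-j}(A)$.

\begin{dfn}
A subset of $U$ is \textbf{thin} if it is a finite union of images of smooth maps $\Delta^p\to U$. A \textbf{supportive cover} of $U$ is a collection $\cU$ of open subsets, closed under pairwise intersection, such that every thin set lies in a member. A \textbf{factorization algebra} is a prefactorization algebra $\mathcal A$ such that $\colim_{W\in\cU}\mathcal A(W)\to\mathcal A(U)$ is an equivalence for every supportive cover of every open set $U$.
\end{dfn}

The letters $S,B$ denote Cartesian spaces, that is, manifolds diffeomorphic to some $\RR^r$. A \emph{presheaf} is a presheaf of spaces on Cartesian spaces, and its \emph{shape} is its colimit. The shape can be computed on affine simplices. It preserves products and smooth homotopies, and it inverts locally surjective inclusions of presheaves of sets \cite{BNV}. We use three consequences.
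\begin{enumerate}
\item[(S1)] A presheaf of $C^\infty$-modules has contractible shape, by scaling.
\item[(S2)] If a complex $A$ of presheaves of abelian groups has terms of contractible shape in all negative degrees, then $Z^0(A)\to\Omega^\infty A$ is an equivalence on shapes.
\item[(S3)] The shape preserves the fiber of a map of presheaves of connective complexes that is surjective on $\pi_0$, since such a fiber sequence is a cofiber sequence.
\end{enumerate}

For $W\subset X$ open, put $\sE(W)=\Omega^\bullet_c(W;\ft)[p]$. It carries the skew-symmetric pairing $\ip{-,-}$ of degree zero defined by $\int_W\kappa(-\wedge-)$. We normalize its sign so that $\ip{\omega,\omega}=\int_W\kappa(\omega\wedge\omega)$ for $\omega\in\Omega^\bullet(S)\otimes\sE(W)$ of degree one.

Fix a local Lagrangian boundary condition in the sense of \cite[\S2.2]{GRW}. This is a graded Lagrangian subbundle $L$ of the $\ft$-valued forms on $X$ whose sections form an elliptic subcomplex. Write $\sL(W)\subset\sE(W)$ for its compactly supported sections, and $\sV(W)=\sE(W)/\sL(W)$.

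\begin{dfn}
For $X$ closed, $L$ is of \textbf{Hodge type} if the following holds for some Riemannian metric. Let $\cH$ be the space of harmonic $\ft$-valued forms and $\ell=\cH\cap\sL(X)$. Then $\ell$ is Lagrangian in $\cH$, the map $\ell\to\sL(X)$ is a quasi-isomorphism, and $\cH^p=\ell^p\oplus\overline{\ell^p}$. Superscripts on $\cH$ and $\ell$ denote form degree.
\end{dfn}

Let $j$ be the inclusion of the interior of $M$, and put $\sK=\Lambda^\vee_M/j_!\Lambda$. This sheaf has stalks $D$ in the interior and $\Lambda^\vee$ on $X$, and there is an exact sequence
\begin{equation}\label{exact}
0\to\Lambda_X\to\sK\to D_M\to0 .
\end{equation}

\begin{dfn}
The \textbf{space of charges} on $U$ is $\cN(U)=\Omega^\infty N(U)$, where $N(U)=R\Gamma_c(U;\sK)[n]$.
\end{dfn}

Thus $\cN(U)$ is the space of compactly supported maps of pairs $(U,\partial U)\to(K(D,n),K(\Lambda^\vee,n))$. Restriction to the boundary and the de Rham theorem give a map $N(U)\to\sE(\partial U)[1]$.

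Let $Z(W)$ be the space of normalized smooth singular $2k$-cycles in $W$, with coefficients in $\ft$, whose current of integration is a distributional section of $L$. By the Atiyah--Bott lemma \cite[Appendix D]{CG}, smooth and distributional compactly supported sections of an elliptic complex are quasi-isomorphic. So there is a natural map $Z(W)\to\sL(W)[1]$.

\begin{dfn}
The \textbf{Jacobian} and the \textbf{Grassmannian} of $U$ are the presheaves
\begin{align*}
\Jac(U)(S)&=\cN(U)\times_{\Omega^\infty(C^\infty(S)\otimes\sE(\partial U)[1])}\Omega^\infty\big(C^\infty(S)\otimes\sL(\partial U)[1]\big),\\
\Gr(U)(S)&=\cN(U)\times_{\Omega^\infty(C^\infty(S)\otimes\sE(\partial U)[1])}\big(C^\infty(S)\otimes Z(\partial U)\big).
\end{align*}
\end{dfn}

Functions are complex-valued, and the tensor products are algebraic. Addition makes $\cN$, $\Jac$ and $\Gr$ prefactorization algebras, and there is an \emph{Abel--Jacobi map} $\Gr\to\Jac$. Equivalently, $\Jac(U)(S)$ is the fiber of $\cN(U)\to\Omega^\infty(C^\infty(S)\otimes\sV(\partial U)[1])$. The next statement is proved in Appendix \ref{appA}.

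\begin{prp}\label{descent}
For every $S$ and every supportive cover $\cU$ of $U$, the map $\colim_{W\in\cU}\Gr(W)(S)\to\Gr(U)(S)$ is an equivalence.
\end{prp}

Let $I_\ZZ$ be the Anderson dual of the sphere. The space $\Omega^\infty\Sigma^2I_\ZZ$ classifies super line bundles. The next statement is proved in Appendix \ref{appB}.

\begin{prp}\label{theta}
There is a map of prefactorization algebras $\theta\colon\cN(U)\to\Omega^\infty\Sigma^2I_\ZZ$, where the target is constant with its additive product, with the following properties.
\begin{enumerate}
\item Its composite with the map to $K(\CC,2)$ is $x\mapsto\frac12\int_{\partial U}\kappa(x\cup x)$, as a map of prefactorization algebras.
\item Its polarization $\theta(x+y)-\theta(x)-\theta(y)$ comes from a $\ZZ$-linear pairing $b\colon N(U)\otimes N(U)\to\ZZ[2]$. This pairing restricts to the cup product pairing on $R\Gamma_c(\partial U;\Lambda)[n]$. It is perfect when $U=M$ is compact.
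\item For $X$ closed, the map $\theta$ on $X\times\RR$ is the looping of a map $\Map(X,K(D,n))\to\Omega^\infty\Sigma^3I_\ZZ$. The polarization of the latter induces the $\QQ/\ZZ$-valued cup product pairing on $\pi_1=H^p(X;D)$.
\end{enumerate}
\end{prp}

We fix such a $\theta$. It need not be unique, and our results hold for each choice.

\subsection{Examples of boundary conditions}

Both examples are from \cite[\S2.3]{GRW}, and both reduce to the chiral WZW condition when $k=0$.

\begin{example}\label{kahler}
If $X$ is a complex manifold, take $\sL=\Omega_c^{>k,\bullet}\otimes\ft$. On a collar of a closed $X$, the group $\pi_0\Jac(\mathrm{pt})$ is the Deligne cohomology $H^{n}_{\mathcal D}(X;\Lambda(k+1))$. The space $Z(X)$ contains the triangulated compact complex submanifolds of dimension $k$. If $X$ is closed and K\"ahler, the Hodge decomposition shows that $L$ is of Hodge type.
\end{example}

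\begin{example}\label{riemann}
If $X$ is Riemannian, take $\sL=(\Omega^p_{+,c}\oplus\Omega_c^{\geq n})\otimes\ft$, where $\Omega^p_+$ is one of the two eigenspaces of the Hodge star. Every $2k$-cycle lies in $Z$. If $X$ is closed, then $d\Omega^p_+=d\Omega^p$ and closed forms in $\Omega^p_+$ are harmonic. Hence $L$ is of Hodge type, with $\ell=\cH^p_+\oplus\cH^{\geq n}$.
\end{example}

\section{The factorization algebras in question}\label{algebras}

\subsection{Perturbative observables}

Form the Weyl algebra of $\sE(W)$, with relations $[\hat a,\hat a']=2\pi i\ip{a,a'}$, and divide by the left ideal generated by $\sL(W)$. A Lagrangian complement to $L$ identifies the quotient with $\Sym\,\sV(W)$. Complete each symmetric power, so that it consists of compactly supported smooth sections on a power of $W$. Call the result $\F(W)$.

The differential $d_\F$ is the differential of $\sV$ plus the contraction defined by the component of $d$ that maps the complement into $L$. So $\F$ is the algebra of quantum boundary observables of \cite[\S3.2]{GRW} at $\hbar=\pm2\pi i$, the sign depending on conventions. The operators $\hat a$ extend by continuity, and $[d_\F,\hat a]=\widehat{da}$. Each $\hat a$ raises the symmetric degree by at most one, and lowers it if $a\in\sL(W)$. The factorization product of $\F$ intertwines these operators.

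\subsection{Observables in a background}

We need explicit forms to represent the points of $\Jac$. A second parameter space $B$ records the homotopies between representatives.

\begin{dfn}
Let $\Omega_L(S,B)\subset\Omega^\bullet(S\times B)\otimes\sE(\partial U)$ be the subcomplex of elements whose component of degree zero along $S$ takes values in $\sL(\partial U)$. The space of \textbf{backgrounds} is
\[
\cY(U)(S,B)=\cN(U)\times_{\Omega^\infty(\Omega^\bullet(S\times B)\otimes\sE(\partial U)[1])}Z^1\Omega_L(S,B).
\]
We write $\omega$ for the closed form underlying a background $y$.
\end{dfn}

The base of this pullback is homotopically constant in $B$. By (S1) and (S2), the shape of $Z^1\Omega_L(S,-)$ is $\Omega^\infty(\Omega_L(S,\mathrm{pt})[1])$. The quotient of $\Omega^\bullet(S)\otimes\sE(\partial U)$ by $\Omega_L(S,\mathrm{pt})$ is $C^\infty(S)\otimes\sV(\partial U)$. Therefore
\begin{equation}\label{resolve}
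\colim_B\cY(U)(S,B)\simeq\Jac(U)(S).
\end{equation}

A background determines a super line bundle $\Theta$ with connection on $T=S\times B$, as follows. The groupoid of such bundles is the pullback $\Omega^\infty\Sigma^2I_\ZZ\times_{K(\CC,2)}\Omega^2_{\rm cl}(T)$, where a closed form $\phi$ corresponds to curvature $-2\pi i\phi$. Map the first factor of $\cY$ by $\theta$, and the second by $\omega\mapsto\frac12\ip{\omega,\omega}$. To compare the two maps, model Eilenberg--Mac Lane spaces by closed forms on simplices. The cup square in Proposition \ref{theta}(1) is then the wedge square, which is also defined for closed forms on $\Delta^\bullet\times T\times\partial U$. This defines the map on the base of the pullback. It comes from a map of sheaves of pointed spaces followed by integration. Hence $y\mapsto\Theta$ is a map of prefactorization algebras, and $\Theta$ has curvature $-\pi i\ip{\omega,\omega}$.

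Let $\Dist(T;\Theta)$ be the continuous dual of $\Omega^\bullet(T;\Theta^{-1})$, that is, the compactly supported currents with values in $\Theta$. A current of dimension $j$ has degree $-j$. This is a module over $\Omega^\bullet(T)$, covariant in $T$, and the connection gives it an operator $\nabla$.

\begin{dfn}
The \textbf{observables in the background} $y$ are
\[
\cC(S,B,y)=\big(\Dist(S\times B;\Theta)\otimes\F(\partial U),\ \nabla+d_\F+\hat\omega\big).
\]
\end{dfn}

The differential squares to zero because $\omega$ is closed and $\hat\omega^2=\pi i\ip{\omega,\omega}$ cancels the curvature. The complex is a functor of $(S,B,y)$, where a morphism is a pair of smooth maps compatible with the backgrounds.

\begin{lmm}\label{filtration}
\begin{enumerate}
\item The complex $\cC$ has a natural exhaustive increasing filtration indexed by nonnegative integers. Its graded pieces are sums of complexes $\Phi_j\otimes\Sym^i\sV(\partial U)$, where $\Phi_j$ depends only on $(S,B,\Theta,\nabla)$.
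\item A morphism that is the identity on $S$ induces quasi-isomorphisms on $\Phi_j$ and on $\cC$.
\item The functor $\cC$ and its filtration descend to the category of pairs $(S,g)$ with $g\in\Jac(U)(S)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Assign weight $i+2j$ to an element of symmetric degree $i$ whose current has dimension $j$ along $S$. The component of $\hat\omega$ of degree zero along $S$ lowers $i$. Its other components lower $j$ and raise $i$ by at most one. So only the differential of $\sV$ and the part $\nabla_B$ of $\nabla$ along $B$ preserve the weight. This proves (1), with $\Phi_j$ the currents of dimension $j$ along $S$ and differential $\nabla_B$.

Since $L$ is isotropic, $\nabla_B$ is flat. Its flat sections form a line bundle on $S$. Pushing forward along $B$ is a quasi-isomorphism from $\Phi_j$ to the $j$-dimensional currents on $S$ with values in that bundle. This gives (2).

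The functor $(S,B,y)\mapsto(S,g)$ is a cartesian fibration, and its fibers are weakly contractible by \eqref{resolve}. Such a fibration is the localization at its fiberwise morphisms \cite[Proposition 2.1.4]{Hin}. So (3) follows from (2).
\end{proof}

We write $\cC(S,g)$ for the descended functor. It is computed by any lift of $g$ to $\cY(U)(S,\mathrm{pt})$.

\subsection{Observables of the bulk-boundary system}

For a presheaf $\cG$ over $\Jac(U)$, put
\[
\Ch(\cG)=\colim_{(S,g)\in\cG}\cC(S,g).
\]
This functor preserves colimits in $\cG$.

\begin{dfn}
The \textbf{bulk-boundary observables} are $\Obs(U)=\Ch(\Gr(U))$. The \textbf{boundary observables} $\Cur(W)$, for $W\subset X$, are defined in the same way with $\sK$ replaced by its subsheaf $\Lambda_X$.
\end{dfn}

To define the products, use the proof of Lemma \ref{filtration}(3) to write $\Obs(U)$ as a colimit over triples $(S,B,y)$ together with a lift of the image of $y$ to $\Gr(U)$. Given such data on disjoint open sets, take the products of the parameter spaces and add the backgrounds. The resulting line bundle is the external tensor product. The external product of currents and the factorization product of $\F$ make $\cC$ lax symmetric monoidal for this operation. Operadic left Kan extension \cite[\S3.1.2]{HA} then makes $\Obs$ a prefactorization algebra, and likewise $\Cur$. The zero background gives a map of prefactorization algebras $\F\to\Cur$.

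\begin{lmm}\label{change}
Let $\cG'\to\cG$ be a map of presheaves of connective complexes over $\Jac(U)$. If it is surjective on $\pi_0$ for every $S$ and is an equivalence on shapes, then $\Ch(\cG')\simeq\Ch(\cG)$.
\end{lmm}

\begin{proof}
The fiber $\mathcal A$ has contractible shape by (S3), and the pullback of $\cG'$ along any $S\to\cG$ is $S\times\mathcal A$. Since colimits of presheaves are universal, it suffices to show that $\Ch(S\times\mathcal A)\to\cC(S,g)$ is an equivalence. For a family pulled back to $S\times S'$, the pushforward $\cC(S\times S',g)\to\cC(S,g)$ is a quasi-isomorphism, because the homotopy in the Poincar\'e lemma for $S'$ is $\Omega^\bullet(S)$-linear. So $\Ch(S\times\mathcal A)$ is the tensor product of $\cC(S,g)$ with the chains on the shape of $\mathcal A$.
\end{proof}

\section{The main theorems}\label{main}

The first theorem holds for every local Lagrangian boundary condition.

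\begin{thm}\label{local}
\begin{enumerate}
\item $\Obs$ is a factorization algebra.
\item On the interior, $\Obs(U)\simeq C_\bullet(\Map_c(U,K(D,n));\Theta)$, the chains with coefficients in a local system of super lines. In particular $\Obs$ is locally constant there.
\item If $M=X\times\RR_{\geq0}$ and $\pi$ is the projection to $X$, then $\Cur\to\pi_*\Obs$ is an equivalence of factorization algebras.
\end{enumerate}
\end{thm}

For the other two theorems, assume that $X$ is closed and $L$ is of Hodge type. Let $U$ be either a collar of $X$ or, if $M$ is compact, all of $M$. Write $\pi_j=\pi_j\cN(U)$. These groups are finitely generated, and $\pi_j\otimes\RR=\cH_\RR^{n-j}$, where $\cH_\RR$ denotes harmonic forms with values in $\Lambda\otimes\RR$. Let $\Gamma\subset\cH^p_\RR$ be the image of $\pi_1$. The isomorphism $\cH^p_\RR\cong\cH^p/\ell^p$ makes
\[
J_U=\cH^p_\RR/\Gamma
\]
a complex torus. For a collar we write $J_X$; it is the intermediate Jacobian $H^p(X;\Lambda\otimes\RR)/H^p(X;\Lambda)$.

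For $c\in\Tors\pi_0$, restrict the Chern class of $\theta$ from the component of $c$ to $B(\Tors\pi_1)$. This gives a character $\chi_c$ of $\Tors\pi_1$. When $\chi_c=1$, we will see that $\Theta$ descends to a holomorphic line bundle $\Theta_c$ on $J_U$, well defined up to translation.

\begin{thm}\label{blocks}
Let $X$ be closed and $L$ of Hodge type.
\begin{enumerate}
\item There is a graded line $\fd$, depending only on $\ell\subset\cH$, and an isomorphism
\[
H^\bullet(\Cur(X))\cong\fd\otimes\bigoplus_{c\in\Tors H^n(X;\Lambda),\ \chi_c=1}H^\bullet(J_X,\Theta_c^{-1})^\vee .
\]
This space is concentrated in one degree.
\item Its dimension is $0$ or $|H^p(X;D)|^{1/2}$. It is nonzero if $|D|$ is prime to the order of $\Tors H^n(X;\ZZ)$.
\item If it is nonzero, the action of the bulk on the boundary is an isomorphism
\[
H^\bullet(\Obs(X\times\RR_{>0}))\xrightarrow{\ \cong\ }\mathrm{End}\big(H^\bullet(\Cur(X))\big).
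\]
\end{enumerate}
\end{thm}

\begin{thm}\label{states}
Let $M$ be compact and $L$ of Hodge type.
\begin{enumerate}
\item There is exactly one $c_M\in\Tors\pi_0\cN(M)$ with $\chi_{c_M}=1$, and $H^\bullet(\Obs(M))$ is one-dimensional.
\item The map $\Cur(X)\to\Obs(M)$ is surjective on cohomology if $c_M$ has zero image in $H^n(M;D)$, and is zero on cohomology otherwise.
\item Its transpose pulls back the line $H^\bullet(J_M,\Theta_{c_M}^{-1})$ along the isogeny $J_X\to J_M$, once for each $c$ that maps to $c_M$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
If $\partial U$ is empty, then $\Gr(U)$ is the constant presheaf $\cN(U)$, the bundle $\Theta$ is flat, and $\cC(S,g)$ is quasi-isomorphic to its fiber. This proves (2). The equivalence in (3) follows from \eqref{exact}, since $R\Gamma_c(W\times\RR_{\geq0};D)=0$. Descent for $\Cur$ follows from (1), because $\pi^{-1}$ preserves supportive covers.

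For (1), let $\cU$ be a supportive cover of $U$. For a presheaf $\cG$ over $\Jac(U)$, let $\Phi_j(\cG)$ be the colimit of $\Phi_j$ over $\cG$. By Lemma \ref{filtration}, it suffices to prove descent for
\[
W\longmapsto\Phi_j(\Gr(W))\otimes\Sym^i\sV(\partial W).
\]
Write $\CC_O$ for the extension by zero of the constant sheaf on an open set $O$. Consider the map of complexes of sheaves on $(\partial U)^i$
\begin{equation}\label{stalk}
\colim_{W\in\cU}\Phi_j(\Gr(W))\otimes\CC_{(\partial W)^i}\longrightarrow\Phi_j(\Gr(U))\otimes\CC_{(\partial U)^i}.
\end{equation}
The stalk of the left side at $(x_1,\dots,x_i)$ is the colimit of $\Phi_j(\Gr(W))$ over the members $W$ containing these points. Those members again form a supportive cover. So \eqref{stalk} is a quasi-isomorphism by Proposition \ref{descent}.

Now tensor \eqref{stalk} with the sheaf of smooth sections of the $i$-th external power of $\sV$, and take compactly supported sections. This operation preserves colimits and quasi-isomorphisms, because that sheaf is a bounded complex of $C^\infty$-modules. Taking coinvariants for the symmetric group finishes the proof.
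\end{proof}

Both global theorems rest on one computation.

\begin{prp}\label{global}
For $U$ a collar of $X$ or the compact manifold $M$,
\[
H^\bullet(\Obs(U))\cong\fd\otimes\bigoplus_{c\in\Tors\pi_0,\ \chi_c=1}H^\bullet(J_U,\Theta_c^{-1})^\vee .
\]
The Chern class of $\Theta_c$ is, up to sign, the restriction of $\ip{-,-}$ to $\Gamma$. The map induced by the inclusion of a collar in $M$ is dual to pullback.
\end{prp}

\begin{proof}
\emph{Step 1: only torsion charges contribute.} The complex $\Obs(U)$ is a direct sum over $c\in\pi_0$. If $c$ is not torsion, its image in $H^1(\sE(X))$ is nonzero. Choose a closed $a\in\sE(X)$ of degree $-1$ with $\ip{c,a}\neq0$. For any background over $c$, the commutator of $\hat a$ with the differential of $\cC$ is the nonzero constant $2\pi i\ip{\omega,a}$. Thus $\cC$ is acyclic over $c$. We use a superscript $t$ for the part lying over the torsion classes.

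\emph{Step 2: harmonic backgrounds suffice.} Define
\[
\cP(S)=\cN(U)^t\times_{\Omega^\infty(\Omega^\bullet(S;\RR)\otimes\cH_\RR[1])}\Big\{\omega=\sum_{j\geq1}\omega_j:\ \omega_j\in\Omega^j_{\rm cl}(S;\RR)\otimes\cH_\RR^{n-j}\Big\},
\]
where $\cH_\RR$ is graded as a subspace of $\sE(X)$. It maps to $\cY(U)(S,\mathrm{pt})$, so we have maps $\Gr(U)^t\to\Jac(U)^t\leftarrow\cP$. All three presheaves map to $\cN(U)^t$, surjectively on $\pi_0$. Their respective fibers are $\Omega^\infty$ of
\[
C^\infty(S)\otimes\mathrm{cone}\big(Z(X)[-1]\to\sE(X)\big),\qquad C^\infty(S)\otimes\sV(X),\qquad\bigoplus_{j\geq1}\Omega^{<j}(S;\RR)[j-1]\otimes H^{n-j}(X;\Lambda\otimes\RR).
\]
These have contractible shape by (S1). So both maps are equivalences on shapes. The Hodge type condition gives $\cH^p_\RR\cong H^0(\sV(X))$, so both maps are surjective on $\pi_0$ of these fibers, and hence on $\pi_0$. Lemma \ref{change} gives $\Obs(U)\simeq\Ch(\cP)$.

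Let $\F(\cH)$ be the quotient of the Weyl algebra of $\cH$ by the left ideal generated by $\ell$. The map $\F(\cH)\to\F(X)$ is a quasi-isomorphism. Indeed, its associated graded map is $\Sym(\cH/\ell)\to\Sym\,\sV(X)$, and $\cH/\ell\to\sV(X)$ is a continuous homotopy equivalence by Hodge theory. On $\cP$, the operator $\hat\omega$ lowers the dimension of currents. Filtering by that dimension, we may replace $\F(X)$ by $\F(\cH)$. The latter factors as
\[
\F(\cH)=\F(\cH^p)\otimes\F(\cH'),\qquad\cH'=\bigoplus_{r\neq p}\cH^r .
\]

\emph{Step 3: the other degrees cancel.} Define $\cP_1$ like $\cP$, using only $\omega_1$ and the fundamental groupoid of $\cN(U)^t$. There is a projection $\cP\to\cP_1$. A complex of abelian groups splits as the sum of its cohomology groups, and a map from it to a complex of real vector spaces is determined by its effect on cohomology. Hence $\cP\simeq\cP_1\times\cP_2$, where $\cP_2$ carries $\omega'=\sum_{j\geq2}\omega_j$ and has shape $\prod_{j\geq2}K(\pi_j,j)$.

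The form $\omega'$ takes values in $\fa=\cH^{\leq2k}$, which is orthogonal to itself and to $\cH^p$. So the curvature of $\Theta$ involves only $\omega_1$. Thus $\Theta$ differs by a flat bundle from the pullback of its restriction to $\cP_1$. That flat bundle is trivial, because the shape of $\cP_2$ is simply connected. Therefore $\Theta$ descends to $\cP_1$.

Let $\cC_1$ be the functor on $\cP_1$ defined by $\Theta$, $\omega_1$ and $\F(\cH^p)$. Let $\cC_2$ be the functor on $\cP_2$ defined by the trivial bundle, $\omega'$ and $\F(\cH')$. Let
\[
K=\Sym(\fa[1])\otimes\F(\cH')
\]
be the Chevalley--Eilenberg chain complex of the abelian graded Lie algebra $\fa$, with coefficients in $\F(\cH')$. Multiplying currents by $e^{\omega'}\in\Omega^\bullet(S)\otimes\Sym(\fa[1])$ is a chain map $\cC\to\cC_1\otimes K$, since $\omega'$ is closed. It induces
\begin{equation}\label{compare}
\Ch(\cP)\longrightarrow\Big(\colim_{\cP_1}\cC_1\Big)\otimes K .
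\end{equation}
This map does not use the splitting and is natural in $U$. We claim that it is a quasi-isomorphism.

For $S\to\cP_1$ and $S'\to\cP_2$, the product $\cC_1(S)\otimes\cC_2(S')\to\cC(S\times S')$ is a quasi-isomorphism. To see this, write $\omega'=d\eta$ on $S'$, remove $\hat\omega'$ by conjugating with the exponential of the nilpotent operator $\hat\eta$, and apply the Poincar\'e lemma. So it suffices to treat $\colim_{\cP_2}\cC_2\to K$.

Represent $\cP_2$ by a simplicial presheaf and the colimit by the bar construction. The result is $C\otimes\F(\cH')$, where $C$ is a nonnegatively graded chain complex computing the homology of the shape of $\cP_2$. The term $\hat\omega'$ lowers the degree in $C$ by at least two. Filter by the homological degrees in $C$ and in $\Sym(\fa[1])$. Both filtrations are exhaustive and bounded below. On the second page, our map is the identity of $\F(\cH')$ tensored with
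\[
H_\bullet\Big(\prod_{j\geq2}K(\pi_j,j);\CC\Big)\longrightarrow\Sym(\fa[1]).
\]
The forms $\omega_j$ represent the fundamental classes, so this is the standard isomorphism for the homology of Eilenberg--Mac Lane spaces. The claim follows.

It remains to compute $K$. Put $\ell^-=\ell\cap\fa$. Since $\ell$ is graded and Lagrangian,
\[
\F(\cH')\cong\Sym(\fa/\ell^-)\otimes\Sym\big((\ell^-)^\vee\big).
\]
A complement of $\ell^-$ in $\fa$ acts by multiplication, and $\ell^-$ acts by derivatives. So $K$ is a tensor product of complexes, one for each basis vector of $\fa$. A vector in the complement gives the usual Koszul resolution of $\CC$. A vector in $\ell^-$ gives $\CC[u]\otimes\Lambda[\xi]$ with differential $\partial_u\partial_\xi$, whose cohomology is spanned by $\xi$. Thus $\fd=H^\bullet(K)$ is a graded line.

\emph{Step 4: the middle degree.} The part of $\cP_1$ over $c$ is the action groupoid of $\pi_1$ on $\cH^p_\RR$, and $\omega_1$ is the tautological one-form, up to sign. Its contribution is therefore the complex of homotopy coinvariants of $\pi_1$ acting on $\Dist(\cH_\RR^p;\Theta)\otimes\F(\cH^p)$. The finite group $\Tors\pi_1$ acts through $\chi_c^{\pm1}$, so the contribution vanishes unless $\chi_c=1$.

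If $\chi_c=1$, then $\Theta$ descends to a bundle $\Theta_c$ on $J_U$. Its curvature $-\pi i\ip{\omega_1,\omega_1}$ gives the stated Chern class. The lattice $\Gamma$ acts freely and properly, so a partition of unity identifies the homotopy coinvariants with
\[
\big(\Dist(J_U;\Theta_c)\otimes\Sym(\overline{\ell^p}),\ \nabla+\hat\omega^{1,0}+\hat\omega^{0,1}\big).
\]
Here $\omega^{1,0}$ takes values in $\overline{\ell^p}$ and acts by multiplication, while $\omega^{0,1}$ takes values in $\ell^p$ and acts by derivatives. Both subspaces are isotropic, so the curvature has type $(1,1)$ and $\Theta_c$ is holomorphic.

Filter by the sum of the symmetric degree and the holomorphic dimension of the current. The associated graded differential is $\bar\partial+\hat\omega^{1,0}$. Its second term is the Koszul differential of $\Lambda^\bullet\overline{\ell^p}\otimes\Sym(\overline{\ell^p})$, which is exact in positive weight. So the complex is quasi-isomorphic to its subcomplex of weight zero. That subcomplex is the continuous dual of the Dolbeault complex of $\Theta_c^{-1}$.

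Every comparison above commutes with the inclusion of a collar in $M$. In this step the inclusion acts by pushing currents forward, which is dual to pullback.
\end{proof}

We use the index theorem for complex tori \cite[Chapter 3]{BL}. If a line bundle has nondegenerate Chern class, its cohomology lies in a single degree, determined by that class, and has dimension the absolute value of the Pfaffian.

We also need the dependence of $\chi_c$ on $c$. A class $c\in\pi_0$ gives a functional $b(c,-)\colon N(U)\to\ZZ[2]$. If $c$ is torsion, this functional is a torsion element of $\Hom(\pi_2,\ZZ)\oplus\mathrm{Ext}(\pi_1,\ZZ)$. So $b$ defines a homomorphism
\[
\varphi\colon\Tors\pi_0\longrightarrow\mathrm{Ext}(\pi_1,\ZZ)=\Hom(\Tors\pi_1,\CC^\times),
\]
and Proposition \ref{theta}(2) gives
\begin{equation}\label{chi}
\chi_c=\chi_0\cdot\varphi(c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{blocks}]
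For a collar, $N(U)=R\Gamma(X;\Lambda)[n]$. Part (1) follows from Proposition \ref{global} and the index theorem, since all the $\Theta_c$ have the same nondegenerate Chern class.

Let $r$ be the $p$-th Betti number of $X$ and $T=\Tors H^n(X;\ZZ)$. The form on $\Gamma$ is the tensor product of $\kappa$ with the unimodular intersection form. So each summand in (1) has dimension $|D|^{r/2}$. Poincar\'e duality identifies $\varphi$ with the map $T\otimes\Lambda\to T\otimes\Lambda^\vee$, whose kernel has order $|T\otimes D|$. By \eqref{chi}, the number of summands is $0$ or $|T\otimes D|$. It is $1$ if $|T|$ and $|D|$ are coprime. Poincar\'e duality also gives $\Tors H^p(X;\ZZ)\cong T$, so
\[
|H^p(X;D)|=|D|^r\,|T\otimes D|^2
\]
by universal coefficients. This proves (2).

For (3), put $A=H^p(X;D)$. The space of charges on $X\times\RR_{>0}$ is the loop space of $\Map(X,K(D,n))$. It has finite homotopy groups and $\pi_0=A$, and $\theta$ is a loop map. So the cohomology of its twisted chains is either zero or a twisted group superalgebra $\bigoplus_{a\in A}\Theta_a$ in degree zero. It acts unitally on $H^\bullet(\Cur(X))$, by stacking $X\times(1,2)$ onto $X\times[0,1)$. Hence it is nonzero.

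The supercommutator of $\Theta_a$ and $\Theta_{a'}$ is found by evaluating the delooping of $\theta$ on the torus spanned by $a$ and $a'$. It is the polarization, which equals $\exp(\pm2\pi i\int_X\kappa(a\cup a'))$ by Proposition \ref{theta}(3). This pairing is perfect, so superconjugation acts on the lines $\Theta_a$ by distinct characters. Every nonzero graded ideal therefore contains one of these lines, and so contains a unit. Thus the action is faithful. Both algebras in (3) have dimension $|A|$, so the action is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
The pairing $b$ on $N(M)$ is perfect. Hence $\varphi$ is bijective and $\Gamma$ is unimodular. By \eqref{chi}, exactly one torsion class has $\chi_c=1$, and its line bundle has Pfaffian $\pm1$. Parts (1) and (3) now follow from Proposition \ref{global}.

Let $U$ be a collar. Then $\Gr(U)=\Gr(M)\times_{\cN(M)}\cN(U)$. By \eqref{exact}, the fiber of $\cN(U)\to\cN(M)$ over a class $c$ is nonempty exactly when $c$ vanishes in $H^n(M;D)$. In that case the fiber has finitely many components and finite homotopy groups. Thus $\Obs(U)$ is the colimit over $\Gr(M)$ of $\cC$ tensored with a local system, namely the vector spaces spanned by the components of the fibers. Averaging over components splits the map from this local system to the constant one, wherever the fiber is nonempty. So each summand of $\Obs(M)$ whose charge vanishes in $H^n(M;D)$ is hit surjectively, and the others are not hit. Only the summand of $c_M$ has cohomology, which proves (2).
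\end{proof}

\section{Applications}\label{apps}

\subsection{The five-brane and its holomorphic analogue}

Take $\Lambda=\ZZ$ with $\kappa(1,1)=1$. Then $D=0$, so the bulk observables are trivial and no condition on torsion remains.

\begin{crl}
Let $X$ be a closed oriented $(4k+2)$-manifold with a Wu structure, and with either a Riemannian metric or a K\"ahler structure. For the corresponding boundary condition, $H^\bullet(\Cur(X))$ is one-dimensional. Up to the line $\fd$, it is dual to the cohomology of a theta bundle with unimodular Chern class on the intermediate Jacobian.
\end{crl}

In the Riemannian case the complex structure on $J_X$ is the Hodge star. For one of the two chiralities $\Theta_c^{-1}$ is ample, and its section is the theta function of the self-dual field, as in \cite{Wit}. In the K\"ahler case $J_X$ is the Griffiths Jacobian. Its polarization can be indefinite, and the class then lies in higher cohomology. For $k=1$ this gives a non-perturbative version of the intermediate Jacobian theory that \cite{GRW} relate to the holomorphic twist of the abelian $(2,0)$ theory.

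\subsection{Wilson surfaces}

Use the boundary condition of Example \ref{riemann}, with $\kappa$ positive definite and the chirality for which $\Theta_c^{-1}$ is ample. Then $\ell^-=0$, so $\fd=\CC$, and the conformal blocks are spaces of sections.

A point $g$ of the boundary Grassmannian and a vector in $\Theta_g$ define a cocycle, by tensoring with $1\in\F(X)$. This cocycle has weight zero in Lemma \ref{filtration}, so it is natural in $g\in\Jac$. If the charge $c$ of $g$ is torsion and $\chi_c=1$, the proof of Proposition \ref{global} carries it to the delta current at the Abel--Jacobi image of $g$. Otherwise it is exact. Hence the expectation value of a Wilson surface in a conformal block is the value of that theta function at its Abel--Jacobi point. For $k=0$, a cycle $\sum\lambda_i[x_i]$ with $\lambda_i\in\Lambda$ plays the role of a product of vertex operators.

\subsection{Weiss covers do not suffice}

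Suppose that $H^p(X;D)\neq0$ and that $\Cur(X)$ is not acyclic. The open subsets of $X\times\RR_{>0}$ that lie in finite disjoint unions of balls form a Weiss cover. Their observables map only to the summand $a=0$ of $\bigoplus_a\Theta_a$. So descent fails for this cover, and the change of topology proposed in \cite{Gw} is needed.

\appendix

\section{A lemma of Dold--Thom type}\label{appA}

We prove Proposition \ref{descent}. The idea is to view a chain of high dimension as a family of $p$-cycles, as in Almgren's theorem \cite{Alm}.

\begin{proof}[Proof of Proposition \ref{descent}]
Fix $S$ and put $A=C^\infty(S)\otimes\ft$. Let $E_\bullet(W)$ be the complex of normalized smooth singular chains in $W$ in which simplices lying in $\partial W$ have coefficients in $A/\Lambda$, and all others have coefficients in the subgroup $D$. There is an exact sequence
\begin{equation}\label{pushout}
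0\to C_\bullet(\partial W;\Lambda^\vee)\to C_\bullet(W;D)\oplus C_\bullet(\partial W;A)\to E_\bullet(W)\to0 .
\end{equation}
Lefschetz duality identifies $N(W)$ with the cone of $C_\bullet(\partial W;\Lambda^\vee)\to C_\bullet(W;D)$, with the $p$-chains of $W$ placed in degree zero. So the cone of $N(W)\to C^\infty(S)\otimes\sE(\partial W)[1]$ is $E_\bullet(W)$, with $2k$-chains in degree zero. It follows that
\[
\Gr(W)(S)=\coprod_{z\in C^\infty(S)\otimes Z(\partial W)}G_z(W),
\]
where $G_z(W)$ is the space of nullhomotopies of $z$ in $E_\bullet(W)$. Its points are $p$-chains with boundary $z$, and its homotopies are chains of higher dimension.

Fix $z$. The members of $\cU$ containing the simplices of $z$ form a supportive cover $\cU_z$. We must show that $\colim_{W\in\cU_z}G_z(W)\simeq G_z(U)$.

For a Cartesian space $B$, define $E_\bullet(W^B)$ in the same way, taking as $j$-simplices the smooth maps $B\times\Delta^j\to W$. The inclusion of constant families $E_\bullet(W)\to E_\bullet(W^B)$ is a quasi-isomorphism, since $B$ is contractible. Consider the presheaf of sets
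\[
T_z(W)(B)=\{\gamma\in E_p(W^B):\partial\gamma=z\}.
\]
It maps to $G_z(W^B)\simeq G_z(W)$, naturally in $W$. We claim that this map identifies its shape with $G_z(W)$.

Both sides are empty unless $z$ bounds in $W$. If it does, translation reduces the claim to $z=0$. By (S2), it then suffices to show that $B\mapsto E_j(W^B)$ has contractible shape for $j\geq1$. By \eqref{pushout}, we may instead treat normalized chains on a single manifold $Y$ with constant coefficients. Before normalization, the shape of the presheaf of $j$-chains is the chain complex of $\Map(\Delta^j,Y)\simeq Y$. As $j$ varies, these form a homotopically constant simplicial object. Normalized chains are a functorial direct summand, and that summand vanishes in positive degrees for a constant simplicial object. This proves the claim.

The $T_z(W)$ are subpresheaves of $T_z(U)$, and $T_z(W)\cap T_z(W')=T_z(W\cap W')$. So their colimit over $\cU_z$ is their union. Let $\gamma\in T_z(U)(B)$ and $\beta\in B$. The images of $\{\beta\}\times\Delta^p$ under the simplices of $\gamma$ form a thin set, which lies in some $W\in\cU_z$. By compactness, the same $W$ works for all points near $\beta$. Hence the inclusion of the union in $T_z(U)$ is locally surjective, and so is an equivalence on shapes. Since the shape preserves colimits, the proposition follows.
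\end{proof}

\section{The quadratic refinement}\label{appB}

Let $MW$ be the bordism spectrum of oriented manifolds if $\Lambda$ is even, and of oriented manifolds with a Wu structure if $\Lambda$ is odd. Let $C$ be the cofiber of $K(\Lambda^\vee,n)\to K(D,n)$. An element of $\pi_{2n+1}(MW\wedge C)$ is represented by a compact $(2n+1)$-manifold $Y$ with a class $x\in H^n(\partial Y;\Lambda^\vee)$ and an extension over $Y$ of its reduction modulo $\Lambda$.

\begin{lmm}\label{integral}
The number $\frac12\int_{\partial Y}\kappa(x\cup x)$ is an integer.
\end{lmm}

\begin{proof}
Lift the extension to a $\Lambda^\vee$-valued cochain $\tilde x$ on $Y$ that restricts to a cocycle representing $x$. Then $y=\delta\tilde x$ is a $\Lambda$-valued cocycle vanishing on $\partial Y$. We take all products using $\kappa$. Stokes' theorem gives $\int_{\partial Y}x\cup x=\int_Y(y\cup\tilde x+\tilde x\cup y)$. Steenrod's coboundary formula for $\tilde x\cup_1y$ turns this into
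\[
\frac12\int_{\partial Y}x\cup x=\int_Yy\cup\tilde x\ \pm\ \frac12\int_Yy\cup_1y .
\]
The first term is an integer. Write $y_i$ for the components of $y$ in a basis of $\Lambda$. Modulo two, $y_i\cup_1y_j+y_j\cup_1y_i$ is the coboundary of $y_i\cup_2y_j$. So Wu's formula gives
\[
\int_Yy\cup_1y\equiv\sum_i\kappa_{ii}\int_Y\mathrm{Sq}^ny_i\equiv\sum_i\kappa_{ii}\int_Yv_n\cup y_i\pmod2 .
\]
This vanishes if $\Lambda$ is even or if $v_n=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
For any spectrum $E$ there is an exact sequence
\begin{equation}\label{anderson}
0\to\mathrm{Ext}(\pi_{r-1}E,\ZZ)\to[E,\Sigma^rI_\ZZ]\to\Hom(\pi_rE,\ZZ)\to0 .
\end{equation}
So the homomorphism of Lemma \ref{integral} lifts to a map $q\colon MW\wedge C\to\Sigma^{2n+1}I_\ZZ$. Its complexification is the class $\frac12\kappa(x\cup x)$ on $\Sigma K(\Lambda^\vee,n)$, which is rationally equivalent to $C$. Fix a homotopy realizing this identification.

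A map of pairs into $(K(D,n),K(\Lambda^\vee,n))$ gives a map to $C$ that is null on the boundary. This defines a map of sheaves of pointed spaces $\Omega^\infty(\sK[n])\to\Omega^\infty j_!\Sigma^\infty C$. Take compactly supported sections, and apply Atiyah duality and the tangential structure of $M$. We obtain
\[
\cN(U)\to\Omega^\infty(U^{-TU}\wedge C)\to\Omega^\infty\Sigma^{1-2n}(MW\wedge C)\xrightarrow{\ q\ }\Omega^\infty\Sigma^2I_\ZZ .
\]
This composite is $\theta$. The first arrow is a map of prefactorization algebras because it comes from a map of sheaves of pointed spaces. The others are such maps because they come from maps of precosheaves of spectra. Rationally the Pontryagin--Thom construction is integration, which gives (1).

The polarization of $q$ is a class on $MW\wedge C_2$, where $C_2$ is the cofiber of $K(\Lambda^\vee,n)^{\wedge2}\to K(D,n)^{\wedge2}$. Since $\Lambda^\vee\otimes\Lambda^\vee\to D\otimes D$ is onto, $C_2$ is $2n$-connected. By \eqref{anderson}, a class of degree $2n+1$ on $MW\wedge C_2$ is determined by its rationalization. For the polarization, this is $\kappa(x\cup y)$.

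We exhibit a $\ZZ$-linear class with the same rationalization. Resolve $D$ by the complex $\Lambda\to\Lambda^\vee$ in degrees $-1$ and $0$. Pair this complex with itself into $\ZZ[1]$ by $\pm\kappa$ on $\Lambda\otimes\Lambda^\vee$ and on $\Lambda^\vee\otimes\Lambda$, with signs that make it a chain map. The pairing vanishes on the subcomplex $\Lambda^\vee$, so it defines a class on $C_2$. Rationally the complex is acyclic, and the pairing is the coboundary of $\kappa$ on $\Lambda^\vee\otimes\Lambda^\vee$. With the appropriate overall sign, this class is therefore the polarization of $q$. It induces the pairing $b$, which restricts to the cup product on $R\Gamma_c(\partial U;\Lambda)[n]$.

If $M$ is compact, $N(M)[-n]$ is the cone of $C^\bullet(M,X;\Lambda)\to C^\bullet(M;\Lambda^\vee)$. The subcomplex $C^\bullet(M;\Lambda^\vee)$ is isotropic, and $b$ pairs it with the quotient by Lefschetz duality. So $b$ is perfect, which completes (2).

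Finally, applying the same construction to the closed manifold $X$ gives the delooping in (3). The pairing of $\Lambda\to\Lambda^\vee$ with itself represents $\kappa\colon D\otimes D\to\QQ/\ZZ$, up to sign. So the polarization on $\pi_1$ is the cup product pairing.
\end{proof}

\end{document}
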